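\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\calK}{\mathcal{K}}

\title{Coflow Scheduling within Twice the Optimum\\ plus a Polylogarithmic Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Coflow Scheduling with release dates. Let $\lambda$ be the optimal weighted average completion time. We give a deterministic polynomial-time algorithm that achieves average completion time $2\lambda+O(\log^3(2\lambda))$. Under the Unique Games Conjecture one cannot beat $2\lambda-1$, so this determines the approximability of the problem up to a polylogarithmic additive term. The previous additive term, due to Rohwedder and Schnaars, was $O(\sqrt\lambda)$. We also show that the usual method, rounding fractionally feasible deadlines, has a square-root barrier.

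The algorithm rests on two ideas: (1) an interpolation inequality that reduces the LP solution to one with few changes of rate, and (2) a rounding procedure that chooses the preference orders in Galvin's stable-matching method.
\end{abstract}

\section{Introduction}

Coflow scheduling was introduced by Chowdhury, Zhong, and Stoica~\cite{CZS} to describe the communication stages of cluster computations. Unit transfers are the edges of a bipartite multigraph on input and output ports, and one matching is served per time slot. A coflow is a set of transfers that is complete when its last member has been served. The goal is to minimize the weighted sum of coflow completion times, possibly subject to release dates.

The natural target for this problem is the factor $2$. Concurrent open shop is a special case, and approximating it within $2-\varepsilon$ is hard under the Unique Games Conjecture (Bansal and Khot~\cite{BK}) and in fact NP-hard (Sachdeva and Saket~\cite{SS}). On the algorithmic side, Qiu, Stein, and Zhong~\cite{QSZ} found the first constant factor. Ahmadi et al.~\cite{AKPY} and Shafiee and Ghaderi~\cite{SG} reached $4$ without release dates and $5$ with them. Im, Moseley, Pruhs, and Purohit~\cite{IMPP} showed how to compute deadlines that cost at most twice the optimum and can be met \emph{fractionally}. For matroids this gives a $2$-approximation. For matchings such deadlines need not be integrally feasible, which is what invalidated an earlier claim of factor $2$~\cite{IP}.

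Later progress has come from rounding these deadlines. Rohwedder and Schnaars~\cite{RS25} cut time into blocks and assign edges to blocks by iterated rounding, obtaining the factors $3.42$ and $4.36$. Cherniavskii et al.~\cite{CFK} reduce the overload to one unit per block and handle release dates with Galvin's method, obtaining $2.77$ and $3.17$. Rohwedder and Schnaars also show that the ratio tends to $2$ as completion times grow. If $W$ is the total weight, their schedules cost $(2+\varepsilon)\OPT+O(1/\varepsilon)W$, even on non-bipartite graphs~\cite{RS25,RS26}. In terms of the optimal average completion time $\lambda=\OPT/W$, this is $2\lambda+O(\sqrt\lambda)$. The square root balances two losses: long blocks delay the deadlines inside them, and every block costs an extra slot.

\subsection{Our Contribution}

We show that the factor $2$ can be attained at the price of a polylogarithmic average delay.

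\begin{theorem}[Main result]\label{thm:main}
There is a deterministic polynomial-time algorithm for Coflow Scheduling with nonnegative integer release dates that returns a schedule of cost at most
\[
 2\OPT+O\bigl(W\log^3(2\OPT/W)\bigr).
\]
The hidden constant is absolute.
\end{theorem}

\begin{corollary}\label{cor:eps}
For all $0<\varepsilon\le1/2$ simultaneously, this schedule costs at most $(2+\varepsilon)\OPT+O(\log^3(1/\varepsilon))\,W$.
\end{corollary}

The reduction of Bansal and Khot rules out any guarantee better than $2\lambda-1$ (Section~\ref{sec:hardness}). The gap between algorithms and hardness is therefore polylogarithmic in $\lambda$, independently of the numbers of ports and coflows; see Table~\ref{tab:compare}. Theorem~\ref{thm:main} does not lower the worst-case ratios of~\cite{CFK}, because the additive term dominates when $\lambda$ is small. We do not know whether that term can be reduced to $O(W)$.

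\begin{table}[htbp]
\caption{Guaranteed weighted average completion time when the optimum is $\lambda$.}
\label{tab:compare}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Work & No release dates & Release dates\\
\midrule
Ahmadi et al.~\cite{AKPY}, Shafiee--Ghaderi~\cite{SG} & $4\lambda$ & $5\lambda$\\
Rohwedder--Schnaars~\cite{RS25} & $3.42\lambda$ & $4.36\lambda$\\
Cherniavskii et al.~\cite{CFK} & $2.77\lambda$ & $3.17\lambda$\\
Rohwedder--Schnaars~\cite{RS25,RS26} & $2\lambda+O(\sqrt\lambda)$ & $(2+o(1))\lambda$\\
\midrule
This paper & $2\lambda+O(\log^3(2\lambda))$ & $2\lambda+O(\log^3(2\lambda))$\\
\midrule
Hardness threshold under UGC~\cite{BK} & $2\lambda-1$ & $2\lambda-1$\\
\bottomrule
\end{tabular}
\end{table}

One might hope to prove Theorem~\ref{thm:main} by meeting arbitrary fractionally feasible deadlines with a small delay. Our second result shows that this is impossible.

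\begin{theorem}[Barrier for deadline rounding]\label{thm:barrier}
For infinitely many $T$ there is an instance without release dates, together with fractionally feasible integer deadlines not exceeding $T$, such that every feasible schedule misses some deadline by at least $\sqrt T/120$.
\end{theorem}

This is tight up to the constant: blocks of length $\ceil{\sqrt T}$ in~\cite{RS25,CFK} give delay $O(\sqrt T)$.

\paragraph{Long blocks without long delays.}
Suppose that a fractional schedule runs every edge at a constant rate within a block. We schedule the block so that each deadline \emph{inside} it is missed only by a logarithmic amount. Galvin's method~\cite{Galvin,BKW} serves an edge no later than the sum of its ranks at its two endpoints. An edge whose deadline lies $h$ units into the block fractionally takes rank $s$ at one endpoint and $h-s$ at the other, with $s$ uniform in $(0,h)$. We then round this choice of ranks. Opposite orders on the two sides go back to Galvin, and Cherniavskii et al.~\cite{CFK} brought them to coflows. Here the point of reversal depends on the edge. The rounding follows the iterated rounding of prefix constraints in~\cite{BF,Bohus,BKul,JRS}, arranged so that the error does not depend on the size of the graph.

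\paragraph{Few changes of rate.}
An LP solution may change its rates in every slot. Averaging it over geometric blocks of ratio $1+\gamma$ leaves few changes, but a direct analysis loses a factor $1+O(\gamma)$, which is too much. We bound the loss in terms of a different quantity. The factor $2$ in~\cite{IMPP} comes from slowing the LP solution down by a random factor, a technique from~\cite{SchSk,QS}. We prove that averaging costs essentially $O(\gamma)$ times the \emph{gap between the mean and the best} slowdown. If this gap is large, the best slowdown already pays for the rounding. If it is small, we can double $\gamma$ almost for free. After $O(\log(2\lambda))$ doublings, $\gamma$ is a constant.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:fractional} defines fractional schedules and proves a rounding lemma for chains. Section~\ref{sec:ranks} rounds fractional schedules with few changes of rate. Section~\ref{sec:main} proves the interpolation inequality and Theorem~\ref{thm:main}, and Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}. The running time is verified in Appendix~\ref{app:time}.

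\section{Definitions and Known Results}\label{sec:prelim}

\subsection{Coflow scheduling problem}

An instance is a bipartite multigraph $G=(V_1\sqcup V_2,E)$ whose edges are partitioned into nonempty coflows $E_1,\dots,E_n$. Parallel edges are listed individually. Coflow $j$ has a rational weight $\omega_j>0$ and a release date $r_j\in\mathbb Z_{\ge0}$. We put $r_e=r_j$ for $e\in E_j$ and write $\delta(v)$ for the set of edges at $v$. A schedule $\sigma:E\to\mathbb Z_{\ge1}$ is \emph{feasible} if each $\sigma^{-1}(t)$ is a matching and $\sigma(e)>r_e$ for all $e$. Its cost is $\cost(\sigma)=\sum_j\omega_j\max_{e\in E_j}\sigma(e)$, and $\OPT$ is the minimum cost. Throughout,
\[
 N=|E|,\qquad W=\sum_j\omega_j,\qquad \ell(x)=\ln(x+8),\qquad (x)_+=\max\{x,0\}.
\]
The functions $\ell^2$ and $\ell^3$ are increasing and concave on $[0,\infty)$.

\begin{lemma}\label{lem:insert}
A feasible schedule of a subset of $E$ can be extended to $E$ so that every added edge satisfies $\sigma(e)\le r_e+N$.
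\end{lemma}
\begin{proof}
Add the edges one at a time. The other edges occupy at most $N-1$ of the slots $r_e+1,\dots,r_e+N$.
\end{proof}

It suffices to prove Theorem~\ref{thm:main} for the coflows with $r_j<N$. Indeed, the others can be added afterwards by Lemma~\ref{lem:insert}. Each of them then finishes by $2r_j$, which is at most twice its completion time in any schedule. Moreover, if $\OPT'$ and $W'$ refer to the smaller instance, concavity gives $W'\ell^3(\OPT'/W')\le W\ell^3(\OPT/W)$.

In Sections~\ref{sec:fractional}--\ref{sec:main} we therefore assume that $|E|\le N$ and that all $r_j<N$. By Lemma~\ref{lem:insert}, some optimal schedule then ends by slot $2N$.

\subsection{Known graph results}

Suppose that the edges at every vertex are linearly ordered. A matching $M$ is \emph{stable} if each edge outside $M$ is preceded, at one of its endpoints, by an edge of $M$. By Gale and Shapley~\cite{GS}, a bipartite multigraph has a stable matching, and one can be found in polynomial time. We need the following case of Galvin's argument; see also~\cite[Lemma~5.1]{CFK}.

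\begin{lemma}[Galvin~\cite{Galvin}]\label{lem:galvin}
Let $\rho_v(e)\ge1$ be the position of $e$ in the order at $v$. In polynomial time, the edges can be partitioned into matchings $M_1,M_2,\dots$ so that each edge $e=uv$ lies in a matching of index at most $\rho_u(e)+\rho_v(e)-1$.
\end{lemma}
\begin{proof}
Repeatedly remove a stable matching of the remaining graph. Each round that $e$ survives removes one of the at most $\rho_u(e)+\rho_v(e)-2$ edges that precede it at $u$ or at $v$.
\end{proof}

\subsection{Known hardness}\label{sec:hardness}

This subsection is used only for comparison. Assume the Unique Games Conjecture, a proof of which was recently announced~\cite{UGT}. Bansal and Khot~\cite{BK} show that, for every $k\ge2$ and $\eta>0$, it is NP-hard to distinguish two kinds of $k$-uniform hypergraphs. In the first kind there are $k$ disjoint vertex sets, each containing at least a $(1-\eta)/k$ fraction of the vertices and meeting every hyperedge at most once. In the second kind every vertex cover contains at least a $1-\eta$ fraction of the vertices.

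Take a unit-weight coflow for each vertex and a pair of ports for each hyperedge, joined by one edge from each of its $k$ coflows. In the first case, serving the $i$th set in slot $i$ and everything else by slot $2k$ gives $\lambda\le(k+1)/2+2k\eta$. In the second case, the coflows that finish in slot $k$ or later form a vertex cover, so $\lambda\ge(1-\eta)k$. Since $k=2\cdot\frac{k+1}{2}-1$, the bound $2\lambda-1$ cannot be improved by a fixed positive amount, however large $k$ is.

\section{Fractional Schedules and Iterated Rounding}\label{sec:fractional}

\subsection{Fractional Schedules}

\begin{definition}
A \emph{fractional schedule} is a family $X=(X_e)_{e\in E}$ of continuous, nondecreasing, piecewise linear functions on $[0,\infty)$ with finitely many pieces. Each $X_e$ starts at $X_e(0)=0$ and is eventually constant with value at least $1$. At every time and every vertex $v$, the slopes of the functions $X_e$ with $e\in\delta(v)$ sum to at most $1$.
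\end{definition}

We call the slopes \emph{rates}. Release dates are not part of the definition and will be tracked separately. When there are no release dates, deadlines $C_1,\dots,C_n$ are \emph{fractionally feasible} if some $X$ has $X_e(C_j)\ge1$ for all $j$ and $e\in E_j$. This is the notion used in~\cite{RS25,CFK}.

For a fractional schedule $X$ and $0<\alpha\le1$, put
\[
 P_j(s)=\min_{e\in E_j}X_e(s),\qquad
 Q_j(\alpha)=\min\{s:P_j(s)\ge\alpha\},\qquad
 \Phi(\alpha)=\sum_j\omega_jQ_j(\alpha).
\]
The \emph{$\alpha$-slowdown} of $X$ is the fractional schedule $Y_e(t)=X_e(\alpha t)/\alpha$. It gives a full unit to every edge of $E_j$ by time $Q_j(\alpha)/\alpha$, and the weighted sum of these times is $\Phi(\alpha)/\alpha$. For $0<\theta\le1$ we define the \emph{average} and the \emph{best} value of a slowdown with $\alpha\le\theta$:
\begin{align}
 A_X(\theta)&=\int_0^\theta\frac{2\alpha}{\theta^2}\cdot\frac{\Phi(\alpha)}{\alpha}\,d\alpha
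 =\frac2{\theta^2}\sum_j\omega_j\int_0^\infty\bigl(\theta-P_j(s)\bigr)_+\,ds,\label{eq:A}\\
 B_X(\theta)&=\min_{0<\alpha\le\theta}\frac{\Phi(\alpha)}{\alpha}.\notag
\end{align}
The two expressions in~\eqref{eq:A} agree because both count the weighted area of the regions $\{(s,\alpha):P_j(s)<\alpha\le\theta\}$. The function $\Phi$ is nonnegative, nondecreasing, left-continuous and piecewise linear, so the minimum is attained at a breakpoint or at $\theta$.

\begin{lemma}\label{lem:gap}
For $0<\theta'\le\theta\le1$ we have $B_X(\theta)\le A_X(\theta)$ and
\[
 A_X(\theta')\le B_X(\theta)+(\theta/\theta')^2\bigl(A_X(\theta)-B_X(\theta)\bigr).
\]
\end{lemma}
\begin{proof}
Put $B=B_X(\theta)$. For $0<\tau\le\theta$ we have $\tau^2(A_X(\tau)-B)=2\int_0^\tau(\Phi(\alpha)-\alpha B)\,d\alpha$. The integrand is nonnegative, so this quantity is nonnegative and nondecreasing in $\tau$.
\end{proof}

The starting point is the time-indexed relaxation, as in~\cite{IMPP}.

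\begin{lemma}\label{lem:lp}
In polynomial time one can compute a fractional schedule $X^0$ that is linear on $[0,1]$, is constant after time $2N$, satisfies $X^0_e(r_e)=0$ for all $e$, and has
\[
 W\le A_{X^0}(1)\le2\OPT-W.
\]
\end{lemma}
\begin{proof}
Solve the following linear program, with variables $x_{e,t}\ge0$ for $t\in[2N]$ and $u_{j,t}$ for $0\le t<2N$:
\begin{align*}
 \min\quad&\sum_j\omega_j\sum_{t=0}^{2N-1}(1-u_{j,t})\\
 \text{subject to}\quad
 &\textstyle\sum_t x_{e,t}=1&&\forall e,\\
 &\textstyle\sum_{e\in\delta(v)}x_{e,t}\le1&&\forall v,\ \forall t,\\
 &x_{e,t}=0&&\forall e,\ \forall t\le r_e,\\
 &\textstyle u_{j,t}\le\sum_{s\le t}x_{e,s}&&\forall j,\ \forall e\in E_j,\ \forall t.
\end{align*}
An optimal schedule gives a solution of value $\OPT$. Let $X^0_e$ have rate $x_{e,t}$ on $(t-1,t]$ and rate $0$ after time $2N$. On each unit interval $P_j$ is a minimum of linear functions, so it lies above its chord. Since $P_j(0)=0$ and $P_j(2N)=1$,
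\[
 \int_0^\infty(1-P_j(s))\,ds\le\sum_{t=0}^{2N-1}(1-P_j(t))-\frac12
 \le\sum_{t=0}^{2N-1}(1-u_{j,t})-\frac12.
\]
This gives the upper bound. The lower bound follows from $P_j(s)\le s$.
\end{proof}

\subsection{The Rounding Procedure for Chains}

Consider a finite set of \emph{options}, partitioned into \emph{items}. Each option has a nonnegative mass $z$, and the masses in each item sum to $1$. A \emph{chain} is a linearly ordered set of options.

\begin{lemma}[Chain rounding]\label{lem:chains}
Suppose that we are given a family of chains in which every option occurs exactly twice, in two different chains. In polynomial time one can choose one option from each item so that, for every chain $\calK$, every prefix $P$ of $\calK$ contains at most
\[
 z(P)+7\log_2M_\calK+23
\]
chosen options, where $M_\calK=\floor{z(\calK)}+1$.
\end{lemma}

\begin{proof}
We start with $x=z$ and move $x$ to a $0/1$ vector. An option is \emph{floating} if its value lies in $(0,1)$, and only floating options are changed. Let $f(\calK)$ be the current number of floating options in $\calK$. Each chain maintains some disjoint \emph{groups} whose $x$-sums are frozen. It does so independently of the other chains, in two phases.

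\begin{enumerate}
\item \emph{While $f(\calK)>4M_\calK$.} The groups are formed once, by scanning $\calK$ and closing a group as soon as its $z$-mass reaches $1$. Any remainder is a last group. There are at most $M_\calK$ groups, each of mass less than $2$.
\item \emph{Once $f(\calK)\le4M_\calK$.} The chain runs in \emph{epochs}. An epoch that starts with $f_0>0$ floating options discards the old groups. It cuts the floating options, in order, into $\floor{f_0/8}$ groups of eight and an unconstrained remainder of at most seven. The epoch ends when $f(\calK)\le f_0/2$.
\end{enumerate}

In both phases, a chain with $f(\calK)>0$ has fewer than $f(\calK)/4$ groups. Suppose that $f>0$ options are floating in total. Since $\sum_\calK f(\calK)=2f$, fewer than $f/2$ groups involve floating options. An item with a floating option has at least two, so at most $f/2$ items do. Thus fewer than $f$ linear equations preserve all group sums and item sums, and they admit a nonzero direction supported on the floating options. We move in this direction until another option becomes integral, update the groups, and repeat. At the end, each item has exactly one option of value $1$.

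Fix a prefix $P$ of $\calK$. In the first phase, $P$ consists of whole groups and part of one further group, so $x(P)$ grows by at most $2$. During an epoch, the options of $P$ that were floating at its start consist of whole groups and at most seven others, so $x(P)$ grows by at most $7$. There are at most $\log_2(4M_\calK)+1$ epochs. The total growth is therefore at most $2+7(\log_2M_\calK+3)$.
\end{proof}

\section{Scheduling via Fractional Ranks}\label{sec:ranks}

\begin{definition}
Let $q>1$. A fractional schedule is \emph{$q$-geometric} if all its functions are linear on each \emph{block} $[t_{i-1},t_i]$, $i\ge1$, where $t_0=0$, $1/q<t_1\le1$, and $t_{i+1}=qt_i$ for $i\ge1$.
\end{definition}

\begin{theorem}[Rounding geometric schedules]\label{thm:geometric}
There is an absolute constant $c_0$ with the following property. Let $1<q\le2$, and let $Y$ be a $q$-geometric fractional schedule with $Y_e(r_e)=0$ for all $e$. Put $d_e=\min\{t:Y_e(t)\ge1\}$. In time polynomial in $N$, $1/\ln q$ and the encoding length of $q$, $t_1$ and $Y$, one can find a feasible schedule with
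\[
 \sigma(e)\le d_e+\frac{c_0\,\ell(d_e)^2}{\ln q}\qquad(e\in E).
\]
\end{theorem}

\begin{proof}
Edges with $d_e>2N$ are added at the end by Lemma~\ref{lem:insert}, which places them before slot $2N$. We ignore them from now on.

\medskip\noindent\textbf{1. Fractional ranks.}
Let $y_{e,i}$ be the rate of $e$ in block $i$. For each block with $t_{i-1}<d_e$, put $h_{e,i}=\min\{d_e,t_i\}-t_{i-1}$. Then $\sum_iy_{e,i}h_{e,i}=Y_e(d_e)=1$.

The items are the edges. For positive integers $a,b$, edge $e$ has the option $(e,i,a,b)$ of mass
\[
 y_{e,i}\cdot\bigl|\{s\in(0,h_{e,i}):\ceil{s}=a,\ \ceil{h_{e,i}-s}=b\}\bigr|,
\]
where $|\cdot|$ is length. We keep only the options of positive mass. The masses of each edge sum to $1$, and every option satisfies
\begin{equation}\label{eq:option}
 a+b-1\le\ceil{h_{e,i}}\qquad\text{and}\qquad r_e\le t_{i-1}.
\end{equation}
The first inequality holds because $a+b<h_{e,i}+2$. The second holds because $y_{e,i}>0$ makes $Y_e$ positive at all times after $t_{i-1}$.

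For a vertex $v$ and a block $i$, form the chain of all options $(e,i,a,b)$ with $e\in\delta(v)$. Order it by the \emph{key} $a$ if $v\in V_1$ and by the key $b$ if $v\in V_2$, breaking ties arbitrarily. Every option lies in exactly two chains. On either side, the options of $e$ in block $i$ with key at most $k$ have mass $y_{e,i}\min\{k,h_{e,i}\}$. Since $\sum_{e\in\delta(v)}y_{e,i}\le1$, the options of the chain with key at most $k$ have total mass at most $k$. The whole chain has mass at most $t_i$.

\medskip\noindent\textbf{2. Rounding.}
Apply Lemma~\ref{lem:chains}, and let $F_i$ be the set of edges whose chosen option lies in block $i$. Order the edges of $F_i$ at each vertex as in its chain, and put $\Delta_i=7\ceil{\log_2(t_i+1)}+23$. If $e=uv$ with $u\in V_1$ has the chosen option $(e,i,a,b)$, then its positions within $F_i$ satisfy
\[
 \rho_u(e)\le a+\Delta_i,\qquad\rho_v(e)\le b+\Delta_i.
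\]

\medskip\noindent\textbf{3. Scheduling via stable matchings.}
Apply Lemma~\ref{lem:galvin} to each $F_i$. By~\eqref{eq:option}, an edge $e\in F_i$ lands in one of the first $\ceil{h_{e,i}}+2\Delta_i$ matchings. Reserve exactly $\ceil{t_i-t_{i-1}}+2\Delta_i$ consecutive slots for $F_i$, in the order $i=1,2,\dots$. At least $t_{i-1}$ slots precede those of $F_i$, so the release dates are respected by~\eqref{eq:option}. Since $\Delta_i$ is nondecreasing, every $e\in F_i$ has
\[
 \sigma(e)\le t_{i-1}+h_{e,i}+i(2\Delta_i+1)\le d_e+i(2\Delta_i+1).
\]
Rates are at most $1$, so $d_e\ge1$. From $t_{i-1}<d_e$ we get $i\le3+\ln d_e/\ln q$ and $t_i\le2d_e$. Hence $i=O(\ell(d_e)/\ln q)$ and $\Delta_i=O(\ell(d_e))$.
\end{proof}

\section{Coflow Scheduling with Release Dates}\label{sec:main}

\subsection{The Interpolation Inequality}

Fix $\beta>1$ and an integer $p\ge1$, and put $q=\beta^p$. For an offset $o\in\{0,\dots,p-1\}$, let $X^{[o]}$ be obtained from $X$ by linear interpolation between consecutive points of the grid $\{\beta^oq^i:i\in\mathbb Z\}$. Near $0$ and for large times $X$ is linear, so nothing changes there. Elsewhere the rates are replaced by their averages over a grid interval. Thus $X^{[o]}$ is again a fractional schedule.

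\begin{lemma}[Interpolation]\label{lem:interp}
If $0<\theta\le1/q$, then
\[
 \frac1p\sum_{o=0}^{p-1}A_{X^{[o]}}(\theta)\ \le\ \beta\cdot\max_{\theta/q\le\theta'\le q\theta}A_X(\theta').
\]
\end{lemma}

The loss factor is $\beta$ and not $q$. The coarseness of the grid only affects the range of $\theta'$.

\begin{proof}
Let $A^*$ denote the maximum, and put $\psi(g)=(\theta-g)_+$. This function is convex and nonincreasing. For $\kappa\in[1/q,q]$ define
\[
 S(\kappa)=\sum_j\omega_j\sum_{i\in\mathbb Z}\beta^i\,\psi\bigl(\kappa P_j(\beta^i)\bigr).
\]
The map $s\mapsto\psi(\kappa P_j(s))$ is nonincreasing, and the interval $[\beta^{i-1},\beta^i]$ has length $\beta^i(\beta-1)/\beta$. Using $\psi(\kappa g)=\kappa(\theta/\kappa-g)_+$ and~\eqref{eq:A}, we obtain
\begin{equation}\label{eq:S}
 S(\kappa)\le\frac{\beta}{\beta-1}\sum_j\omega_j\int_0^\infty\psi(\kappa P_j(s))\,ds
 =\frac\beta{\beta-1}\cdot\frac{\theta^2A_X(\theta/\kappa)}{2\kappa}
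 \le\frac\beta{\beta-1}\cdot\frac{\theta^2A^*}{2\kappa}.
\end{equation}

Write $P_j^{[o]}=\min_{e\in E_j}X_e^{[o]}$. Let $[c,qc]$ be an interval of the grid with offset $o$, and let $\xi\in[1,q]$. Then
\[
 P_j^{[o]}(\xi c)\ge\frac{q-\xi}{q-1}P_j(c)+\frac{\xi-1}{q-1}P_j(qc)
 =\mu\cdot\xi P_j(c)+(1-\mu)\cdot\frac\xi qP_j(qc),
\]
where $\mu=\mu(\xi)=\frac{q-\xi}{\xi(q-1)}\in[0,1]$. By monotonicity and convexity of $\psi$,
\[
 \psi\bigl(P_j^{[o]}(\xi c)\bigr)\le\mu\,\psi\bigl(\xi P_j(c)\bigr)+(1-\mu)\,\psi\Bigl(\frac\xi qP_j(qc)\Bigr).
\]
Integrate this over the interval, with $ds=c\,d\xi$. Then sum over all intervals and all offsets, and take the weighted sum over $j$. Each power of $\beta$ is the left endpoint $c$ for exactly one offset. Therefore, by~\eqref{eq:A} and~\eqref{eq:S},
\begin{align*}
 \frac{\theta^2}2\sum_oA_{X^{[o]}}(\theta)
 &\le\int_1^q\Bigl(\mu\,S(\xi)+\frac{1-\mu}{q}\,S(\xi/q)\Bigr)d\xi\\
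 &\le\frac\beta{\beta-1}\cdot\frac{\theta^2A^*}2\int_1^q\frac{d\xi}\xi
 =\frac{\theta^2A^*}2\cdot\frac{p\,\beta\ln\beta}{\beta-1}.
\end{align*}
The lemma follows because $\ln\beta\le\beta-1$.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} interpolates the LP solution on coarser and coarser grids. At each level it rounds the best slowdown.

\begin{algorithm}[H]
\caption{Successive interpolation}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $X^0$ by Lemma~\ref{lem:lp}. Put $\theta_0=1$ and $A_0=A_{X^0}(1)$.
\State Let $m$ be the least positive integer with $2^m\ge A_0/W$. Put $\beta=1+2^{-m-1}$.
\For{$k=1,\dots,m$}
 \State Put $p=2^{k-1}$, $q_k=\beta^p$ and $\theta_k=\theta_{k-1}/q_k$.
 \State Among the $p$ interpolations of $X^{k-1}$, let $X^k$ minimize $A_{X^k}(\theta_k)$.
 \State Let $\alpha_k\le\theta_k$ attain $B_{X^k}(\theta_k)$, and let $Y^k$ be the $\alpha_k$-slowdown of $X^k$.
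 \State Round $Y^k$ to a schedule $\sigma_k$ by Theorem~\ref{thm:geometric}.
\EndFor
\State \Return the cheapest of $\sigma_1,\dots,\sigma_m$.
\end{algorithmic}
\end{algorithm}

Write $A_k=A_{X^k}(\theta_k)$, $B_k=B_{X^k}(\theta_k)$ and $\gamma_k=\ln q_k$. From $2^{-m-2}\le\ln\beta\le2^{-m-1}$ we get
\begin{equation}\label{eq:params}
 \gamma_{k+1}=2\gamma_k,\qquad
 \gamma_1\le2^{-m-1},\qquad
 \tfrac18\le\gamma_m\le\tfrac14,\qquad
 \sum_{k=1}^m\gamma_k\le\tfrac12,\qquad
 \beta^m\le1+m2^{-m}\le\tfrac32.
\end{equation}

Interpolation can move work to before its release date. The next claim shows that the slowdown moves it back.

\begin{claim}\label{clm:valid}
For $1\le k\le m$, the schedule $Y^k$ is $q_k$-geometric and satisfies $Y^k_e(r_e)=0$ for all $e$.
\end{claim}
\begin{proof}
Suppose that a function is linear on $[0,\tau]$. Its interpolation on a grid of ratio $q_k$ agrees with it up to the last grid point that is at most $\tau$, and hence on $[0,\tau/q_k]$. By induction from Lemma~\ref{lem:lp}, $X^k_e$ is linear on $[0,\theta_k]$ and zero on $[0,\theta_kr_e]$. Since $\alpha_k\le\theta_k$, the function $Y^k_e$ is linear on $[0,1]$ and zero on $[0,r_e]$. It is also linear between consecutive points of the level-$k$ grid scaled by $1/\alpha_k$. Take $t_1$ to be the last such point that is at most $1$.
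\end{proof}

\begin{claim}\label{clm:step}
For $1\le k\le m$,
\begin{equation}\label{eq:step}
 A_k\le\beta\bigl(A_{k-1}+8\gamma_k(A_{k-1}-B_{k-1})\bigr)
 \qquad\text{and}\qquad A_k\le12A_0.
\end{equation}
\end{claim}
\begin{proof}
By Lemma~\ref{lem:interp}, $A_k\le\beta A_{X^{k-1}}(\theta')$ for some $\theta'\in[\theta_{k-1}/q_k^2,\theta_{k-1}]$. Lemma~\ref{lem:gap} then gives
\[
 A_k\le\beta\bigl(A_{k-1}+(q_k^4-1)(A_{k-1}-B_{k-1})\bigr).
\]
Since $4\gamma_k\le1$, we have $q_k^4-1\le8\gamma_k$, which proves the first bound. Since $B_{k-1}\ge0$, we also have $A_k\le\beta q_k^4A_{k-1}$. By~\eqref{eq:params}, this gives $A_k\le\frac32\exp(2)A_0\le12A_0$.
\end{proof}

\begin{claim}\label{clm:cost}
Put $H=c_0W\ell(12A_0/W)^2$. Then $\cost(\sigma_k)\le B_k+H/\gamma_k$ for $1\le k\le m$.
\end{claim}
\begin{proof}
Let $D_j=Q_j(\alpha_k)/\alpha_k$, computed for $X^k$. Then $\sum_j\omega_jD_j=B_k$, and in $Y^k$ every $e\in E_j$ has $d_e\le D_j$. By Claim~\ref{clm:valid}, Theorem~\ref{thm:geometric} and the concavity of $\ell^2$,
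\[
 \cost(\sigma_k)\le B_k+\frac{c_0}{\gamma_k}\sum_j\omega_j\ell(D_j)^2
 \le B_k+\frac{c_0}{\gamma_k}\,W\ell(B_k/W)^2.
\]
Finally, $B_k\le A_k\le12A_0$.
\end{proof}

\subsection{Final Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ be the first level with $A_k-B_k\ge H/\gamma_k$, and let $k=m$ if there is no such level. Claim~\ref{clm:cost} gives $\cost(\sigma_k)\le A_k$ in the first case. In the second case it gives $\cost(\sigma_k)\le A_m+8H$, because $B_m\le A_m$ and $\gamma_m\ge1/8$. In both cases,
\[
 \cost(\sigma_k)\le A_k+8H.
\]

It remains to bound $A_k$. Since $A_0\le2^mW$, \eqref{eq:params} and \eqref{eq:step} give
\[
 A_1\le\beta(A_0+8\gamma_1A_0)\le\beta(A_0+4W).
\]
For $1\le i<k$ we have $A_i-B_i<H/\gamma_i$ by the choice of $k$, so
\[
 A_{i+1}\le\beta\bigl(A_i+8\gamma_{i+1}H/\gamma_i\bigr)=\beta(A_i+16H).
\]
Using the two bounds on $\beta^m$ in~\eqref{eq:params}, we conclude that
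\[
 A_k\le\beta^m\bigl(A_0+4W+16(m-1)H\bigr)\le A_0+mW+6W+24(m-1)H.
\]
Therefore the returned schedule costs at most
\[
 A_0+(m+6)W+24mH.
\]
By Lemma~\ref{lem:lp}, $A_0\le2\OPT$. Hence $m=O(\ell(\lambda))$ and $H=O(W\ell(\lambda)^2)$, where $\lambda=\OPT/W\ge1$. The cost is thus $2\OPT+O(W\ell(\lambda)^3)$, and $\ell(\lambda)=O(\log(2\lambda))$. Appendix~\ref{app:time} shows that the algorithm runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Since $\log^3(2\lambda)=O(\sqrt\lambda)$, there is an absolute constant $c$ such that the additive term is at most $\varepsilon\lambda W=\varepsilon\OPT$ whenever $\lambda\ge c/\varepsilon^2$. For smaller $\lambda$ it is $O(\log^3(1/\varepsilon))\,W$.
\end{proof}

\section{A Lower Bound for Deadline Rounding}\label{sec:barrier}

We construct many copies of a small gadget that can be scheduled fractionally without idle time, but not integrally. Each port takes part in many gadgets, so the idle time accumulates.

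\subsection{The Construction}

Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the three Hamilton cycles of $K_4$. Each edge of $K_4$ lies in exactly two of them.

\begin{claim}\label{clm:orient}
The three cycles cannot be oriented cyclically so that every edge receives opposite directions in its two cycles.
\end{claim}
\begin{proof}
Consider the cycles $1234$ and $1243$. By symmetry, the first is oriented $1\to2\to3\to4\to1$. The second must contain $2\to1$, so it is $2\to1\to3\to4\to2$. Both contain $3\to4$.
\end{proof}

Let $K\ge2$ be a power of two and put $T=3K^2$. Divide $(0,T]$ into $3K$ blocks of length $K$, indexed by the pairs $(k,i)\in[K]\times[3]$.

There is a \emph{station} $(x,v)$ for each $x\in\{0,1\}^K$ and each vertex $v$ of $K_4$. There is also a station $(y,f)$ for each $y\in\{0,1\}^K$ and each edge $f$ of $K_4$. Each of these $10\cdot2^K$ stations $s$ has two ports, $s^+\in V_1$ and $s^-\in V_2$. In addition, each side has $2^{K+1}/K$ further vertices, called \emph{hubs}.

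A \emph{gadget} is a pair $(k,x)$ with $x_k=0$, so there are $K2^{K-1}$ gadgets. Let $y$ be $x$ with its $k$th coordinate changed to $1$. The gadget contributes the following edges.
\begin{itemize}
\item For each of the twelve incidences $v\in f$ of $K_4$, a \emph{link} joining $(x,v)^+$ to $(y,f)^-$.
\item For each $i\in[3]$, an \emph{entry token} at each of the four ports $(x,v)^-$, and an \emph{exit token} at each of the four ports $(y,f)^+$ with $f\in\Gamma_i$. A token is an edge from that port to a hub. These eight tokens \emph{belong} to block $(k,i)$.
\end{itemize}
Each block has $2^{K+1}$ tokens of each kind. We distribute them so that every hub receives exactly $K$ tokens of every block.

If a station $s$ has $n_s$ tokens at one port, then it has $n_s$ links at the other. We add $T-n_s$ parallel \emph{base edges} $s^+s^-$, so that both ports have degree $T$. The deadline of a token is the end of its block, and all other edges have deadline $T$. Edges with the same deadline form a coflow.

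\begin{claim}\label{clm:feasible}
These deadlines are fractionally feasible.
\end{claim}
\begin{proof}
During block $(k,i)$, run the tokens of that block at rate $1/K$. Run the links of the gadgets $(k,x)$ that have $f\in\Gamma_i$ at rate $1/(2K)$. Run the base edges of a station at total rate $1-1/K$ if it has a token in this block, and at total rate $1$ otherwise, shared equally among them.

Every vertex of $\Gamma_i$ lies on two of its edges, and every edge has two endpoints. Hence every port and every hub has load exactly $1$. A token receives one unit in its block, a link receives half a unit in each of two blocks, and the base edges of $s$ receive $T-n_s$ units in total.
\end{proof}

\subsection{Final Bound for Deadline Rounding}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $c\ge0$ be an integer, and suppose that a feasible schedule misses no deadline by more than $c$. It uses only the slots $1,\dots,T+c$, and each station port is idle in exactly $c$ of them. Hence there are $10c\,2^K$ pairs consisting of a port $s^+$ and a slot in which it is idle.

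Call a token \emph{stray} if it is scheduled outside its block. Fix a hub and a block $(t,t+K]$. At most $c$ of the hub's tokens from this block are scheduled after $t+K$. The hub's $t$ tokens from earlier blocks are all scheduled by $t+c$, so they fill at least $t-c$ of the first $t$ slots. Thus at most $c$ of its tokens from this block are scheduled by time $t$. In total, the number of stray tokens is at most
\[
 2c\cdot3K\cdot\frac{2\cdot2^{K+1}}K=24c\,2^K.
\]

Consider the slot in which an entry token at $a^-$ is scheduled. The base edges of $a$ are blocked, so $a^+$ is idle or serves a link to some $b^-$. In the latter case the base edges of $b$ are blocked, so $b^+$ is idle or serves an exit token. Call the entry token \emph{good} if this sequence reaches an exit token and neither of the two tokens is stray. Different entry tokens in one slot lead to different stations $a$, and to different stations $b$. We can therefore charge each entry token that is not good to its own idle pair or stray token. So at most $34c\,2^K$ entry tokens are not good.

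Suppose that all twelve entry tokens of a gadget $(k,x)$ are good. Take the one at $(x,v)^-$ that belongs to block $(k,i)$. It is scheduled together with a link to some $(y',f)^-$ and an exit token at $(y',f)^+$. Neither token is stray, so the exit token also belongs to block $(k,i)$. Hence $y'_k=1$ and $f\in\Gamma_i$. A link changes only one coordinate and $x_k=0$, so this link belongs to the gadget $(k,x)$. In particular, $v\in f$.

For fixed $i$, the four entry tokens are paired with four different exit tokens. Directing each $f$ away from its paired vertex $v$ therefore orients $\Gamma_i$ cyclically. Every link is scheduled only once, so the two cycles through $f$ direct it away from different endpoints. This contradicts Claim~\ref{clm:orient}.

Thus every gadget has an entry token that is not good, and $K2^{K-1}\le34c\,2^K$. It follows that $c\ge K/68\ge\sqrt T/120$.
\end{proof}

\appendix
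\section{Proof of the Running-Time Bound}\label{app:time}

\paragraph{Interpolation.}
Since $\OPT\le2NW$, we have $2^m\le2A_0/W\le8N$. So there are $O(\log N)$ levels with $O(N)$ offsets each, and $1/\ln q_k=O(N)$. By~\eqref{eq:params}, $\theta_k>1/2$. The induction in Claim~\ref{clm:valid} shows that $X^k$ is linear on $[0,\theta_k]$, and the same argument shows that it is constant after time $2N/\theta_k$. For $k\ge1$, its breakpoints are therefore among the $O(N\log N)$ powers of $\beta$ in $[1/2,4N]$. These are rational numbers of polynomial length.

Each interpolation multiplies a common denominator of the stored values by an integer of polynomial length that depends only on the breakpoints. Hence all values keep polynomial length. The functions $P_j$, $Q_j$ and $\Phi$ have polynomially many linear pieces, so $A_k$, $B_k$ and $\alpha_k$ can be computed exactly. The length of $\alpha_k$ is polynomial, and so is that of the point $t_1$ in Claim~\ref{clm:valid}.

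\paragraph{Rounding.}
In Theorem~\ref{thm:geometric}, only the $O(\ell(N)/\ln q)$ blocks that start before time $2N$ are used. Each edge has $O(N)$ options per block. Every step of Lemma~\ref{lem:chains} makes one more option integral. Its direction solves a homogeneous system with $0/1$ coefficients, so it can be taken to be an integer vector of polynomial length. The step multiplies a common denominator of $x$ by one entry of this vector, so $x$ keeps polynomial length. Finally, Lemma~\ref{lem:galvin} computes at most $N$ nonempty stable matchings in total.

\end{document}
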